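\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\mK}{\mathcal K}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}

\title[Pieces of manifolds as attractors of GIFSs]{Pieces of manifolds as the attractors of smooth generalized iterated function systems}
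\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A generalized iterated function system (GIFS) of order $m$ is a finite family of contractions $X^m\to X$. Ma\'slanka and Strobin showed that every $0$-dimensional compact metrizable space is homeomorphic to the attractor of a Lipschitz GIFS on the line. Thus Lipschitz GIFSs generate more fractals than classical IFSs do.

We prove that differentiable GIFSs behave in the opposite way. Suppose that each map of a $C^1$ GIFS in $\R^d$ has an invertible partial derivative at each point, and that one of the maps has two at one point. Then the attractor is the closure of an open subset of a single $C^1$ submanifold. No conformality, domination or separation is assumed. If the maps are $C^\infty$ and each has two everywhere invertible partial derivatives, then every Hutchinson measure has a $C^\infty$ density on this submanifold. Finally, we solve a problem of Ma\'slanka and Strobin: in any complete metric space without isolated points, a typical compact set is not the attractor of a weak GIFS of any order.
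\end{abstract}

\maketitle

\section{Introduction}

By Hutchinson's theorem \cite{Hut}, a finite family of Banach contractions of a complete metric space, called an \emph{iterated function system} (IFS), determines a unique nonempty compact set that is the union of its images. Mihail and Miculescu \cite{MM1,MM2} allowed the maps to have several variables. Give $X^m$ the maximum metric. A \emph{generalized iterated function system} (GIFS) \emph{of order $m$} is a finite family $\F$ of maps $f:X^m\to X$ with $\Lip(f)<1$. It has a unique \emph{attractor}, that is, a nonempty compact set $A$ with
\begin{equation}\label{att}
A=\bigcup_{f\in\F}f(A^m).
\end{equation}
Given positive weights $p_f$ with sum $1$, it also has a \emph{Hutchinson measure} \cite{MM3}, the probability measure on $A$ with
\begin{equation}\label{meas}
\mu=\sum_{f\in\F}p_f\,f_*(\mu^{\otimes m}).
\end{equation}
Attractors exist under weaker contractive conditions as well \cite{SS}. On a compact set these conditions amount to requiring that all positive distances strictly decrease. We then speak of \emph{weak contractions} and \emph{weak GIFSs}.

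Two questions underlie the geometric part of this theory (see \cite{S,MS}):
\begin{center}
Which sets can a GIFS generate?\qquad Does it generate fractals that an IFS cannot?
\end{center}
For Lipschitz maps the second answer is positive. Strobin \cite{S} separated the orders $m$ by planar Cantor sets, and Ma\'slanka and Strobin proved the following.

\begin{theorem}[{\cite[Theorem 4.1]{MS}}]\label{MSthm}
Every $0$-dimensional compact metrizable space is homeomorphic to the attractor of a GIFS of order $2$ on $\R$.
\end{theorem}

The maps in these constructions are defined combinatorially on the set and then extended as Lipschitz maps. The results say nothing about systems given by affine or smooth formulas. In the other direction, \cite[Theorem 7.1]{MS} shows that a typical compact subset of a Hilbert space is not the attractor of a GIFS. The closing problem of \cite{MS} asks whether this remains true for weak GIFSs. For $m=1$ it does, by Balka and M\'ath\'e \cite{BM} and D'Aniello and Steele \cite{DS}. For systems of infinite order Ma\'slanka \cite{Ma} showed that the typical compact subset of $\R^d$ \emph{is} an attractor.

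We address the two questions for differentiable systems and solve this problem. Section 2 contains the definitions.

In Section 3 we consider $C^1$ GIFSs in $\R^d$ whose maps have an invertible partial derivative at each point. We prove that as soon as one map has two invertible partial derivatives at one point, the attractor is the closure of an open subset of a submanifold (Theorem \ref{main}). In particular, a real-analytic GIFS on an interval without critical points is an ordinary IFS, unless its attractor is finite or is the closure of an open set.

In Section 4 we prove that the Hutchinson measures of nondegenerate $C^\infty$ systems have $C^\infty$ densities on this submanifold, for all choices of weights (Theorem \ref{density}).

In Section 5 we show that for a typical compact set $K$, every weak contraction $K^m\to K$ has nowhere dense image (Theorem \ref{typical}).

Theorem \ref{main} is in the spirit of Cartan's closed subgroup theorem and of the theorem of Repov\v s, Skopenkov and \v S\v cepin \cite{RSS} on $C^1$-homogeneous compacta. Here, however, there are no inverse operations and the set is not homogeneous. The mechanism is that sums of many sets tend to have interior. For this see Newhouse \cite{New}, Astels \cite{As} and especially Feng and Wu \cite{FW}, who also use blow-ups of sums. Our sums appear only after linearization, and their summands are distorted by arbitrary products of matrices.

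For affine maps, \eqref{meas} is a linear stochastic fixed point equation. Densities for such equations have been obtained under various hypotheses from the product formula for the Fourier transform \cite{FJ,Le,ML}. Nonlinear maps have no such formula. Our substitute is influenced by two known principles. One is Hochman's inverse theorem \cite{Ho}, by which repeated convolution makes a measure locally uniform along subspaces. The other is the multiplicative gain of smoothness under convolution used by Varj\'u \cite{V} and Kittle \cite{Ki}. None of these results is needed in the proofs.

\section{Basic definitions and observations}

\subsection{Smooth GIFSs}
Let $1\le\ell\le\infty$ and let $U\subset\R^d$ be open, with the Euclidean metric. By a \emph{$C^\ell$ GIFS with attractor $A$} we mean a finite family $\F$ of $C^\ell$ maps $f:U^m\to\R^d$ with $\Lip(f)<1$, together with a nonempty compact set $A\subset U$ satisfying \eqref{att}. The partial derivative $D_jf$ is the $d\times d$ matrix of derivatives with respect to the $j$-th argument. Submanifolds are embedded and have no boundary, but they need not be closed or connected.

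\begin{definition}
The system $\F$ is
\begin{itemize}
\item \emph{regular}, if at each point of $A^m$ each $f\in\F$ has an invertible partial derivative;
\item \emph{branching}, if some $f\in\F$ has two invertible partial derivatives at some point of $A^m$;
\item \emph{nondegenerate}, if each $f\in\F$ has two partial derivatives that are invertible on all of $A^m$.
\end{itemize}
\end{definition}

A \emph{local operation} on a compact set $A\subset\R^d$ is a $C^\ell$ map $F$, defined on an open subset of $\R^d\times\R^d$, that sends the points of $A^2$ in its domain into $A$ and whose derivatives $D_1F$, $D_2F$ are everywhere invertible and of norm less than $1$. We shall use the condition
\begin{itemize}
\item[(O)] every point of $A^2$ is in the domain of a local operation.
\end{itemize}

\begin{lemma}\label{branches}
Let $\F$ be regular.
\begin{itemize}
\item[(a)] For each $x\in A$ and each nonempty relatively open $O\subset A$ there is a $C^\ell$ diffeomorphism $g$, defined near $x$ and with $\|Dg\|<1$, that sends the points of $A$ in its domain into $O$.
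\item[(b)] If $\F$ is also branching, then $A$ satisfies {\rm(O)}.
\end{itemize}
\end{lemma}

\begin{proof}
Iterating \eqref{att} $n$ times covers $A$ by the images of composite maps $\Phi:A^{m^n}\to A$. The diameters of these images tend to $0$, so one of them lies in $O$. Evaluate the corresponding $\Phi$ at $(x,\dots,x)$. Descend from the root of its tree of compositions, choosing at each vertex an invertible partial derivative. We reach a variable in which $\Phi$ has invertible derivative. Freezing the other variables gives $g$.

For (b), suppose that $D_1f$ and $D_2f$ are invertible on $O_1\times O_2\times\{(a_3,\dots,a_m)\}$, where $O_1,O_2\subset A$ are nonempty and relatively open. Near a given point of $A^2$ put $F(x,y)=f(g_1(x),g_2(y),a_3,\dots,a_m)$, with $g_1,g_2$ taken from (a).
\end{proof}

\subsection{Blow-ups}
For $z\in A$ and $r>0$ put $A_{z,r}=(A-z)/r$. A \emph{blow-up} of $A$ is a Kuratowski limit of sets $A_{z_n,r_n}$, where $z_n\in A$ and $r_n\to0$. Every such sequence has a convergent subsequence. Define
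\[
k=\max\{\dim\operatorname{span}T: T\text{ is a blow-up of }A\}.
\]
A \emph{$k$-plane} is a $k$-dimensional linear subspace. We shall often use that \emph{a blow-up containing a $k$-plane is equal to it}. If $k=0$, then $A$ is finite.

The definition of a $C^1$ map gives the following.

\begin{observation}\label{calc}
Let $G$ be $C^1$ near $x=(x^1,\dots,x^N)\in A^N$ and send points of $A^N$ into $A$. Suppose that $A^N\ni x_n\to x$, $r_n\to0$, and $A_{x_n^u,r_n}\to T_u$ for each $u$. Then every limit of a subsequence of $A_{G(x_n),r_n}$ contains $\sum_uD_uG(x)T_u$.
\end{observation}

A \emph{$(j,\theta,r)$-simplex} is a tuple $(x_0,\dots,x_j)$ of points such that $|x_i-x_0|\le r$ and the $d\times j$ matrix with columns $x_i-x_0$ has smallest singular value at least $\theta r$.

\section{Attractors of $C^1$ GIFSs as pieces of manifolds}

Here is our main result.

\begin{theorem}\label{main}
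Let $1\le\ell\le\infty$, and let $A\subset\R^d$ be the attractor of a regular branching $C^\ell$ GIFS. Then $A$ lies in a $k$-dimensional $C^\ell$ submanifold $M$ of $\R^d$ and is the closure of its interior in $M$.
\end{theorem}

Thus the topological, Hausdorff and box dimensions of $A$ all equal the integer $k$, and $0<\mathcal H^k(A)<\infty$. In contrast with Theorem \ref{MSthm}, such an attractor is $0$-dimensional only if it is finite.

\begin{corollary}
The attractor of a regular branching GIFS of affine maps is the closure of its interior in its affine hull.
\end{corollary}

\begin{proof}
Let $A^\circ$ be the interior of $A$ in $M$. Freezing variables in a suitable $f\in\F$ gives an affine map $Px+Qy+c$ that sends $A^2$ into $A$, with $P,Q$ invertible. Then $PT_xM=QT_yM$ for all $x,y\in A^\circ$. So $T_xM$ is constant on $A^\circ$, and $A^\circ$ is locally an affine subspace. The proof of Lemma \ref{branches}(a) gives an invertible affine map that sends all of $A$ into one such subspace. Hence the affine hull of $A$ has dimension $k$.
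\end{proof}

\begin{corollary}
Let $\F$ be a real-analytic GIFS on an open interval whose maps have no critical points in $A^m$. Then $A$ is finite, or $A$ is the closure of an open subset of $\R$, or each map of $\F$ depends on one variable only.
\end{corollary}

\begin{proof}
The system is regular. If it is branching, apply Theorem \ref{main}. Otherwise $D_if\cdot D_jf=0$ on $A^m$ for $i\ne j$. If $A$ is infinite, the identity theorem, applied to one variable at a time, shows that these products vanish identically. So at most one partial derivative of $f$ is not identically zero.
\end{proof}

\begin{example}
(1) The IFS of the ternary Cantor set is regular but not branching. The system $\{xy/10,\ 1\}$ on $(-2,2)$ is branching but not regular, and its attractor is $\{0\}\cup\{10^{-n}:n\ge0\}$. So neither hypothesis can be omitted.

(2) The maps $(x+y)/4+c$, where $c\in\{0,\frac12\}^k\times\{0\}^{d-k}$, form a nondegenerate system whose attractor is a $k$-cube. Let $0<k<d$. Conjugating by $C^\ell$ diffeomorphisms that are $C^1$-close to the identity shows that $M$ need not be smoother than $C^\ell$. Conjugating by bi-Lipschitz maps of small distortion gives Lipschitz systems, bi-Lipschitz in each variable, whose attractors are nowhere $C^1$.
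\end{example}

We derive Theorem \ref{main} from a statement in which no attractor appears.

\begin{theorem}\label{abstract}
A nonempty compact set $A\subset\R^d$ satisfying {\rm(O)} contains a nonempty $k$-dimensional $C^\ell$ submanifold.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{abstract}]
First, every $k$-dimensional $C^1$ submanifold $\Sigma\subset A$ is relatively open in $A$. Otherwise take $z_n\in A\setminus\Sigma$ with $z_n\to z\in\Sigma$, and nearest points $z_n'\in\Sigma$. A blow-up at $z_n'$ with scales $|z_n-z_n'|$ then contains $T_z\Sigma$ and a unit vector orthogonal to it, contrary to the definition of $k$.

Let $A^\circ$ be the set of points near which $A$ is a $k$-dimensional $C^\ell$ submanifold. It is nonempty by Lemma \ref{branches}(b) and Theorem \ref{abstract}. Applying Lemma \ref{branches}(a) at a point of $A^\circ$ shows that $A^\circ$ is dense in $A$. Applying it with $O=A^\circ$ shows that near any $x\in A$ the set $A$ lies in a $k$-dimensional $C^\ell$ submanifold $M_x$, a piece of $g^{-1}(A^\circ)$.

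It remains to glue the $M_x$. Since $A^\circ$ is dense, their tangent spaces agree at points of $A$. Let $N_z$, for $z\in A$, be the orthogonal projection onto the common normal space. Writing $M_x$ as a graph, we get a $C^\ell$ map $h_x$ into $\R^d$, defined near $x$, that vanishes on $A$ and satisfies $\|Dh_x(z)-N_z\|<1/4$ at points $z\in A$. A partition of unity gives a map $h$ with these properties on a neighbourhood of $A$.

Choose a smooth field $N'$ of orthogonal projections of rank $d-k$ near $A$, with $\|N'-N\|<1/4$ on $A$. Then $N'h$ is a $C^\ell$ section of the bundle $\operatorname{im}N'$ and vanishes on $A$. It is transverse to the zero section there, because $\|N'Dh-N'\|<1/2$. Its zero set near $A$ is the required $M$, and $A^\circ$ is open in $M$.
\end{proof}

The rest of this section proves Theorem \ref{abstract}. We may assume $k\ge1$. By compactness we can fix finitely many local operations $F$, compact sets $K_F\subset A^2$ in their domains, and constants $0<\kappa<\lambda<1$ and $\rho_0>0$ with two properties. The singular values of $D_1F$ and $D_2F$ on $K_F$ lie in $[\kappa,\lambda]$. Moreover, the $\rho_0$-neighbourhood in $A^2$ of any point of $A^2$ lies in some $K_F$. We call $F$ \emph{admissible} at the points of $K_F$.

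\subsection{Planes at all scales}
A \emph{$(\rho,\delta)$-patch} at $x\in A$ is a $k$-plane $V$ such that $\dist(x+v,A)\le\delta$ for all $v\in V$ with $|v|\le\rho$.

\begin{lemma}\label{fourier}
For every $\theta>0$ there are arbitrarily small $q>0$ with the following property. If $r$ is sufficiently small and $A$ contains a $(k,\theta,r)$-simplex, then $A$ has a $(qr,q^3r)$-patch at some point.
\end{lemma}

\begin{proof}
Let $n$ be large, depending only on $\theta,\kappa,\lambda,d$. Put
\[
R=(4/\kappa)^n,\qquad q=R^{-2k-2},\qquad \delta=q^3/4,\qquad R'=(R/\delta)^{k+1},
\]
and choose $I$ with $\lambda^IR'\le1$. Suppose that the assertion fails for a sequence of simplices $(x_0,\dots,x_k)$ with $r\to0$. We may assume that $x_0\to x$ and $(x_j-x_0)/r\to v_j$. The vectors $v_j$ span a $k$-plane $V$.

Form the map
\[
(t_0,\dots,t_I)\mapsto F_0\bigl(t_0,F_1(t_1,\dots F_I(t_I,x)\dots)\bigr).
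\]
Attach a copy of it, with its own variables, to each leaf $w\in\{1,2\}^n$ of a full binary tree of operations. Choose all operations from the leaves upwards, so that they are admissible when every variable equals $x$. Let $G$ be the composite, and let $D_{w,i}$ be its derivative at $(x,\dots,x)$ in the $i$-th variable attached to $w$. The singular values of $D_{w,i}$ lie in $[\kappa^{n+i+1},\lambda^{n+i+1}]$. Also $D_{w,i+1}=D_{w,i}S_i$, where
\[
S_i=(D_1F_i)^{-1}D_2F_i\,D_1F_{i+1}
\]
has smallest singular value at least $\kappa^2$.

By Observation \ref{calc}, a blow-up $T$ along a subsequence of our scales contains
\[
\sum_{w,i}D_{w,i}\{0,v_1,\dots,v_k\}.
\]
By the maximality of $k$, all the spaces $D_{w,i}V$ equal one $k$-plane $E$. In particular $S_iV=V$. Let $\nu$ be the law of $\sum D_{w,i}Z_{w,i}$, where the $Z_{w,i}$ are independent and uniform on $\{0,v_1,\dots,v_k\}$. It is supported in $T\cap E$, in the ball of radius $2^n/(1-\lambda)<R-1$.

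Take $\xi\in E$ with $R\le|\xi|\le R'$, and put $\eta_{w,i}=(D_{w,i}|_V)^*\xi\in V$. Then
\[
|\eta_{w,0}|>1,\qquad |\eta_{w,I}|\le1,\qquad |\eta_{w,i+1}|\ge\kappa^2|\eta_{w,i}|.
\]
So for each $w$ there is an $i$ with $\kappa^2\le|\eta_{w,i}|\le1$. For this $i$, one of the numbers $|\eta_{w,i}\cdot v_j|$ lies in $[\theta\kappa^2/\sqrt k,1]$. The corresponding factor of $\hat\nu(\xi)$ therefore has modulus at most $1-c$, with $c>0$ independent of $n$. Hence
\[
|\hat\nu(\xi)|\le(1-c)^{2^n}\qquad(R\le|\xi|\le R').
\]

Let $\psi$ be a smooth probability density supported in the unit ball of $E$. Put $\psi_\delta=\delta^{-k}\psi(\cdot/\delta)$ and $H=\nu*\psi_\delta$. Since $H$ is a probability density supported in the ball of radius $R$, we have $H(y_0)\ge c_kR^{-k}$ at some point $y_0$. In the Fourier inversion formula for $H$, the frequencies $|\xi|\le R$ contribute a function with Lipschitz constant $O(R^{k+1})$. The remaining frequencies contribute at most
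\[
O\bigl((R')^k(1-c)^{2^n}+\delta^{-k}(\delta R')^{-1}\bigr)=O(R^{-k-1}),
\]
because $\log R'=O(n)$. For large $n$ it follows that $H>0$ on $E\cap B(y_0,2q)$. So every point of this ball is within $\delta$ of $\supp\nu$.

Choose $y_1\in\supp\nu$ within $\delta$ of $y_0$. For small $r$ in our subsequence, $E$ is a $(qr,q^3r)$-patch at a point of $A$ whose rescaled position is close to $y_1$. This is a contradiction.
\end{proof}

\begin{lemma}\label{planes}
One can choose points $x_r\in A$, for $r>0$, so that every limit of sets $A_{x_{r_n},r_n}$ with $r_n\to0$ is a $k$-plane.
\end{lemma}

\begin{proof}
By the definition of $k$, for some $\theta>0$ the set $A$ contains $(k,\theta,r)$-simplices with arbitrarily small $r$. If $q\le1/(4d)$, a $(qr,q^3r)$-patch yields $(k,\frac14,t)$-simplices for all $t\in[q^2r,qr]$. Apply Lemma \ref{fourier} once with $\theta$, and then repeatedly with $\frac14$ and a fixed $q$. We obtain $(k,\frac14,t)$-simplices for \emph{all} small $t$.

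The lemma now gives arbitrarily small $q$ such that $(r/q,qr)$-patches exist for all small $r$. Let $q=q(r)$ tend to $0$ sufficiently slowly, and let $x_r$ be the centre of the corresponding patch.
\end{proof}

\subsection{Planes at all points of a ball}
So far the point $x_r$ depends on the scale. Call $z\in A$ \emph{$t$-thick} if there is a $(t,t/4)$-patch at $z$. For $y\in A$, call the triple $(y,\rho,\delta)$ \emph{full} if every point of $A\cap B(y,\rho)$ is $t$-thick for every positive $t\in[\delta,\rho]$. Our aim is a full triple with $\delta=0$.

\begin{lemma}\label{fullblow}
Let $(y_n,\rho_n,\delta_n)$ be full and let $z_n\in A\cap B(y_n,\rho_n/2)$. If $t_n\to0$, $\delta_n/t_n\to0$ and $t_n/\rho_n\to0$, then every limit $T$ of $A_{z_n,t_n}$ is a $k$-plane.
\end{lemma}

\begin{proof}
The set $T$ lies in a $k$-plane $P$. Suppose that $p\in P\setminus T$. Let $y\in T$ be nearest to $p$, and put $t=|p-y|$. Passing to the limit in the definition of fullness gives a $k$-plane $V$ with $\dist(y+v,T)\le t/4$ for all $v\in V$, $|v|\le t$. Such vectors $v$ are within $t/4$ of $P$. Since $\dim V=\dim P$, the vector $p-y\in P$ is within $t/4$ of its projection on $V$. Thus $\dist(p,T)\le t/2$, a contradiction.
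\end{proof}

\begin{lemma}\label{lift}
There is $C\ge2$ with the following property. If $(y,\rho,\delta)$ is full, $\delta>0$, $\rho\le1/C$, and $F$ is admissible at $(x,y)$, then $(F(x,y),\rho/C,C\delta)$ is full.
\end{lemma}

\begin{proof}
Suppose that this fails for $C=C_n\to\infty$, with data $x_n,y_n,\rho_n,\delta_n$. We may assume that $F$ is fixed and that $(x_n,y_n)\to(x,y)$. Put $g_n=F(x_n,\cdot)$ and $D=D_2F(x,y)$. There are $z_n\in A\cap B(g_n(y_n),\rho_n/C_n)$ and $t_n\in[C_n\delta_n,\rho_n/C_n]$ such that $z_n$ is not $t_n$-thick. Let $y_n'$ minimize
\[
y'\mapsto|g_n(y')-z_n|+\tfrac\kappa2|y'-y_n|
\]
on $A\cap\overline B(y_n,\rho_n)$, and put $e_n=|g_n(y_n')-z_n|$. Comparison with $y'=y_n$ shows that $e_n$ and $|y_n'-y_n|$ are $o(\rho_n)$.

We claim that $e_n=o(t_n)$. Otherwise $\delta_n/e_n\to0$ along a subsequence. By Lemma \ref{fullblow} we may assume that $A_{y_n',e_n}$ tends to a $k$-plane $V$. Then $A_{g_n(y_n'),e_n}\to DV$, and we may assume that $(z_n-g_n(y_n'))/e_n\to Dv$, where $v\in V$ and $|v|\le1/\kappa$. Choose $y_n''\in A$ with $y_n''=y_n'+e_nv+o(e_n)$. Replacing $y_n'$ by $y_n''$ lowers the first term of the minimized function by $e_n-o(e_n)$ and raises the second by at most $e_n/2+o(e_n)$. This contradicts minimality and proves the claim.

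Now apply Lemma \ref{fullblow} at $y_n'$ with the scales $t_n$. Since $z_n=g_n(y_n')+o(t_n)$, a subsequence of $A_{z_n,t_n}$ tends to a $k$-plane. So $z_n$ is $t_n$-thick for some $n$, a contradiction.
\end{proof}

\begin{lemma}\label{fullball}
There are $p\in A$ and $\rho_*>0$ such that $(p,\rho_*,0)$ is full.
\end{lemma}

\begin{proof}
Take $C$ from Lemma \ref{lift} and $x_\rho$ from Lemma \ref{planes}. Given $y\in A$, choose $F$ admissible on the $\rho_0$-neighbourhood of $(x_\rho,y)$ in $A^2$. There is $\rho_*\le1/C$, independent of $y$, such that for $\rho\le\rho_*$ each $z\in A\cap B(F(x_\rho,y),2C\rho)$ satisfies:
\begin{itemize}
\item[(i)] $|z-F(x',y)|<\rho/C$ for some $x'\in A\cap B(x_\rho,\rho_0)$;
\item[(ii)] $z$ is $t$-thick for all $t\in[\rho/C,2C\rho]$.
\end{itemize}
Indeed, take any sequence $\rho\to0$ and any choices of $y$. Along a subsequence, the rescaled points $(F(x',y)-F(x_\rho,y))/\rho$ approximate every point of some $k$-plane. The sets $A_{F(x_\rho,y),\rho}$ must tend to the same plane, which gives (i) and (ii) along this subsequence.

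Combining (i) and (ii) with Lemma \ref{lift}, we get for $\rho\le\rho_*$ and $\delta>0$:
\[
(y,\rho,\delta)\text{ is full}\quad\Longrightarrow\quad(F(x_\rho,y),2C\rho,C\delta)\text{ is full}.
\]
By Lemma \ref{planes}, the triple $(x_\rho,\rho,\rho)$ is full for small $\rho$. Start with $\rho=(2C)^{-N}\rho_*$ and apply the implication $N$ times. This gives full triples $(p_N,\rho_*,2^{-N}\rho_*)$. Any accumulation point $p$ of $(p_N)$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
Take $p$ from Lemma \ref{fullball}. Choose $s_i\to0$ such that $x_{s_i}\to x$ and $A_{x_{s_i},s_i}$ tends to a $k$-plane $V$. Let $F$ be admissible on a neighbourhood of $(p,x)$ in $A^2$. For $z\in\R^d$ near $p$ define
\[
E(z)=D_1F(z,x)^{-1}D_2F(z,x)V.
\]
This is a $C^{\ell-1}$ field of $k$-planes. Let $W$ be a small neighbourhood of $p$ in $A$, and let $z\in W$. By Lemma \ref{fullblow}, any limit $T$ of a subsequence of $A_{z,s_i}$ is a $k$-plane. By Observation \ref{calc}, the set $D_1F(z,x)T+D_2F(z,x)V$ lies in a blow-up, so $T=E(z)$. Therefore
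\begin{equation}\label{onesequence}
A_{z,s_i}\to E(z)\qquad(z\in W).
\end{equation}

We strengthen this to
\begin{equation}\label{allsequences}
A_{z_n,t_n}\to E(z)\quad\text{whenever }A\ni z_n\to z\in W\text{ and }t_n\to0,
\end{equation}
by a variational argument familiar from viability theory. Fix $v\in E(z)$ and $\eps>0$. Let $(z',t)$ minimize $|z'-z_n-tv|-\eps t$ on $A\times[0,t_n]$. The minimum is at most $0$. Hence, for large $n$, we have $z'\in W$ and $\dist(v,E(z'))<\eps/2$. By \eqref{onesequence}, for large $i$ there is $z''\in A$ with $|z''-z'-s_iv|<\eps s_i$. If $t<t_n$, the pair $(z'',t+s_i)$ would give a smaller value. So $t=t_n$ and $\dist(z_n+t_nv,A)\le\eps t_n$. Thus every subsequential limit in \eqref{allsequences} contains $E(z)$, and hence equals it.

Let $\Pi$ be the orthogonal projection onto $E(p)$. By \eqref{allsequences}, there is a small $\rho>0$ such that $|\Pi z-\Pi z'|\ge|z-z'|/2$ on $W'=A\cap\overline B(p,\rho)$ and $\Pi E(z)=E(p)$ for $z\in W'$. Take $a\in E(p)$ with $|a-\Pi p|<\rho/5$, and let $z$ minimize $|\Pi z-a|$ on $W'$. Then $|z-p|\le4|a-\Pi p|<\rho$. By \eqref{onesequence} the minimum must be $0$.

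So $A$ contains the graph of a Lipschitz map $\varphi$ over an open ball in $E(p)$. By \eqref{allsequences}, $\varphi$ is differentiable and its graph is tangent to $E$. Hence $D\varphi(a)$ is a $C^{\ell-1}$ function of $(a,\varphi(a))$. By induction, $\varphi$ is $C^\ell$.
\end{proof}

\section{Hutchinson measures of nondegenerate GIFSs}

Equation \eqref{meas} has a unique solution on $A$, since its right side is a contraction for the Wasserstein metric $W_\infty$. The support of this solution satisfies \eqref{att}, so it equals $A$.

\begin{theorem}\label{density}
Let $\F$ be a nondegenerate $C^\infty$ GIFS, and let $M$ be as in Theorem \ref{main}. Every Hutchinson measure $\mu$ of $\F$ has a density of class $C_c^\infty(M)$ with respect to the volume measure of $M$.
\end{theorem}

\begin{example}
Regularity and branching do not suffice here. Take the maps $(x+y)/4$, $(x+y)/4+1/2$ and $x/10$, and give the last one weight $1/2$. Then $A=[0,1]$ and $\mu([0,10^{-n}])\ge2^{-n}$. So $\mu$ has no bounded density.
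\end{example}

We may again assume $k\ge1$. The proof has two parts. We first show that at small scales $\mu$ is almost invariant under translations in $k$ directions, adding one direction at a time. This gives no rate. A quadratic inequality then improves it to infinite smoothness.

\subsection{Almost invariant measures}
Choose $f\in\F$ with probability $p_f$. Keep two variables in which $f$ has everywhere invertible derivatives, and substitute independent $\mu$-distributed points for the others. We obtain a random map $F(x,y)$ with $F(A^2)\subset A$ and
\begin{equation}\label{binary}
\mu=\E\,F_*(\mu\otimes\mu).
\end{equation}
Its derivatives of each order are uniformly bounded near $A^2$. In this section $0<\kappa<\lambda<1$ denote bounds for the singular values of $D_1F$ and $D_2F$ on $A^2$.

For probability measures $\alpha,\beta$ on $\R^d$ put
\[
d_r(\alpha,\beta)=\inf\E\min\{1,|X-Y|/r\},
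\]
the infimum being over all couplings. Let $\tau_v$ denote translation by $v$. For a subspace $V$, call $\sigma$ \emph{$(V,\eps,r)$-invariant} if $d_r(\sigma,\tau_v\sigma)\le\eps$ for all $v\in V$ with $|v|\le r$. Such a measure has the following evident properties.
\begin{itemize}
\item[(I1)] $d_r(\sigma,\tau_v\sigma)\le\eps\lceil|v|/r\rceil$ for all $v\in V$.
\item[(I2)] Its convolution with any probability measure is $(V,\eps,r)$-invariant.
\item[(I3)] If $D$ has singular values in $[a,1]$, then $D_*\sigma$ is $(DV,\eps\lceil1/a\rceil,r)$-invariant.
\item[(I4)] If $W_\infty(\sigma,\sigma')\le\delta$, then $\sigma'$ is $(V,\eps+2\delta/r,r)$-invariant.
\end{itemize}

A probability measure $\nu$ \emph{contains mass $\eta$} of measures of a given type if $\nu\ge\int\sigma\,d\pi(\sigma)$ for some measure $\pi$ of total mass $\eta$ on probability measures of that type. Equivalently, $\nu$ is the mean of a random probability measure that has the given type with probability $\eta$ and is otherwise a Dirac mass. We identify a simplex with the uniform measure on its vertices. The diameter of a measure is that of its support. Consider the property
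\begin{itemize}
\item[(Q$_j$)] for every $\eps\in(0,1)$ there is $L$ such that, for all small $r$, $\mu$ contains mass $1-\eps$ of measures of diameter at most $Lr$, each of which is $(V,\eps,r)$-invariant for some $j$-dimensional $V$.
\end{itemize}

\begin{proposition}\label{Qk}
The measure $\mu$ has property {\rm(Q$_k$)}.
\end{proposition}

The proof uses the following construction several times. Attach independent copies of $F$ to the inner vertices of a finite binary tree, and let $\Phi$ be their composite. Attach to the leaves independent random measures $\sigma_u$ with mean $\mu$ and diameter at most $Lr$. Sample a \emph{base point} $y_u$ from each $\sigma_u$. Call all of this the \emph{data}.

Given the data, sample new independent points $X_u$ from the $\sigma_u$. Each of the families $(y_u)$ and $(X_u)$ is independent, $\mu$-distributed and independent of $\Phi$. By \eqref{binary}, $X=\Phi((X_u))$ has law $\mu$. By Taylor's formula, for small $r$,
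\begin{equation}\label{linear}
\widetilde X=\Phi(y)+\sum_uD_u\Phi(y)(X_u-y_u)\quad\text{satisfies}\quad|X-\widetilde X|=O(r^2).
\end{equation}
The constant depends on the tree and on $L$. Conditionally on the data, $\widetilde X$ is a sum of independent vectors.

Any mixture contained in the conditional law of $\widetilde X$ can be \emph{transferred} to that of $X$: apply to each of its measures the kernel that gives the law of $X$ conditionally on $\widetilde X$ and the data. This preserves the mass and moves each measure by $O(r^2)$ in $W_\infty$. A simplex becomes a mixture of tuples whose vertices have moved by $O(r^2)$.

\begin{proof}[Proof of Proposition \ref{Qk}]
Dirac masses show that (Q$_0$) holds. Assume (Q$_j$), where $j<k$. Put $\theta=\kappa/8$. Let $\omega(r)$ be the supremum of the masses of $(j+1,\theta,r)$-simplices contained in $\mu$. Since $A=\supp\mu$ contains a $k$-dimensional submanifold, $\omega(r)>0$ for all small $r$.

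\smallskip
\emph{Step 1. Transporting simplices to a prescribed scale.}
Fix a large integer $n$, and then $\eps\le1/2$, small in terms of $n$. Let $r$ be small in terms of $n$ and $\eps$. Take any
\[
0<\eta<\omega(r),\qquad t\in[\kappa^{3n}r,\kappa^{2n}r].
\]
Write $\mu$ as the mean of a random measure $\alpha$ that is a $(j+1,\theta,r)$-simplex with probability $\eta$ and a Dirac mass otherwise. Using (Q$_j$), write $\mu$ also as the mean of a random measure $\beta$ that is $(V,\eps,r)$-invariant with $\dim V=j$, with probability $1-\eps$, and a Dirac mass otherwise.

Use the full binary tree of depth $h+1$. For $u\in\{1,2\}^h$, place copies $\alpha_u$ and $\beta_u$ at the leaves $u1$ and $u2$. Let $P_u,Q_u$ be the derivatives of $\Phi$ in these two variables at the base points. Call $u$ \emph{live} if $\alpha_u$ is a simplex and $\beta_u$ is one of the invariant measures, with subspace $V_u$. For such $u$ put
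\[
a_u=\max\{\dist(P_u(x-x'),Q_uV_u):x,x'\text{ are vertices of }\alpha_u\}.
\]
Call $u$ a \emph{hit} if it is live and $\kappa t/4<a_u\le t/4$. Let $H$ be the number of hits. We claim that there is an integer $B$, depending only on $\kappa$ and $\lambda$, such that for some $h\in[n,Bn]$,
\begin{equation}\label{hits}
\E H\ge\frac{2^h\eta}{2Bn}.
\end{equation}

To see this, consider the following process. Start with the tree of depth $1$, with leaves $\alpha,\beta$. At each step apply a new independent copy of $F$. Put the current base value in one of its two arguments, chosen by a fair coin, and an independent $\mu$-distributed point in the other. After $h$ steps, the live status and the number $a$ have the same joint law as those of a uniformly chosen $u\in\{1,2\}^h$. This is because the subtrees branching off the path of $u$ have independent base values of law $\mu$.

The process is live with probability at least $\eta/2$. In that case, initially
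\[
\kappa\theta r/\sqrt d\le a\le2r.
\]
For the lower bound, note that some combination of the $j+1$ edge vectors $P(x_i-x_0)$, with coefficient vector of norm $1$, is orthogonal to $QV$. This combination has length at least $\kappa\theta r$. Each step multiplies $P$ and $Q$ on the left by the same matrix, so it multiplies $a$ by a factor in $[\kappa,\lambda]$. The first step at which $a\le t/4$ is therefore a hit. If $n$ is large, it occurs between steps $n$ and $Bn$. Averaging over these steps proves \eqref{hits}. Fix such an $h$.

\smallskip
\emph{Step 2. Restoring the shape of a simplex.}
Condition on the data, and let $u$ be a hit. We claim that the law of
\[
Y_u=P_u(X_{u1}-y_{u1})+Q_u(X_{u2}-y_{u2})
\]
contains mass $1/(2d)$ of $(j+1,\kappa/5,t)$-simplices with $|x_i-x_0|\le t/2$.

Put $\beta'=(Q_u)_*\beta_u$ and $W=Q_uV_u$. Let $w=P_u(x-x')$ realize the maximum defining $a_u$. Up to a translation, the law of $Y_u$ dominates $(\beta'+\tau_w\beta')/(j+2)$. Choose an orthonormal basis $e_1,\dots,e_j$ of $W$ and write $w=w'+a_ue_{j+1}$, where $w'\in W$ and $e_{j+1}$ is a unit vector orthogonal to $W$. By (I1), (I3) and $t\ge\kappa^{3n}r$,
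\[
d_t(\beta',\tau_v\beta')\le C_n\eps\qquad(v\in W,\ |v|\le2r).
\]
Apply this to $v=a_ue_i$, for $i\le j$, and to $v=w'$. Gluing the couplings, we get random points $\xi_0,\dots,\xi_j$ of law $\beta'$ and $\xi_{j+1}$ of law $\tau_w\beta'$ such that, if $\eps$ is small enough,
\[
|\xi_i-\xi_0-a_ue_i|\le\frac{\kappa t}{32d}\qquad(1\le i\le j+1)
\]
with probability at least $1/2$. On this event $(\xi_0,\dots,\xi_{j+1})$ is a simplex of the required kind. The mixture of these simplices is dominated by $((j+1)\beta'+\tau_w\beta')/(j+2)$. Dividing it by $j+1\le d$ proves the claim.

\smallskip
\emph{Step 3. A uniform lower bound for $\omega$.}
Suppose that $H\ge1$. By Step 2, the conditional law of $\widetilde X$ contains mass $1/(2d)$ of translates of such simplices. After transfer to $X$ they are still $(j+1,\theta,t)$-simplices, provided $r$ is small. This condition on $r$ does not depend on $\eta$ or $t$. Thus
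\[
\omega(t)\ge\PP(H\ge1)/(2d).
\]
The $\alpha_u$ are independent, so $\E H(H-1)\le4^h\eta^2$. If $\eta\le\eta_0:=2^{-Bn}/(2Bn)$, then \eqref{hits} gives
\[
\PP(H\ge1)\ge\E H-\tfrac12\E H(H-1)\ge\frac{2^n\eta}{4Bn}.
\]
Fix $n$ so large that $2^n\ge16dBn$. We conclude that, for all small $r$,
\[
\omega(t)\ge2\min\{\omega(r),\eta_0\}\qquad(\kappa^{3n}r\le t\le\kappa^{2n}r).
\]
Start at one small $r_1$ and iterate $i$ times. This gives $\omega\ge\min\{2^i\omega(r_1),2\eta_0\}$ on $[\kappa^{3ni}r_1,\kappa^{2ni}r_1]$. These intervals overlap for $i\ge2$. Hence $\omega(r)\ge2\eta_0$ for all small $r$.

\smallskip
\emph{Step 4. Adding many simplices.}
Keep this $\eta_0$, and let $n$ be an arbitrary large integer again. Below, $c$ and $C$ are positive constants independent of $n$. Apply Steps 1 and 2 with $\eta=\eta_0$ and $t=\kappa^{2n}r$. Since $H\le2^h$, \eqref{hits} shows that $H\ge c2^n/n$ with probability at least $c/n$.

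Condition on data of this kind. By Step 2, each hit summand $Y_u$ can be generated by first tossing a coin with success probability $1/(2d)$. On success, $Y_u$ is a uniform vertex of a random simplex. The coins are independent, so with probability at least $1/2$ there are at least $K=\lceil2^{n/2}\rceil$ successes. Condition also on $K$ of the resulting simplices and on the values of all the other summands. Then the law $\sigma$ of $\widetilde X$ is a translate of a convolution of $K$ simplices.

Order the eigenvalues of covariance matrices decreasingly. The $(j+1)$-th eigenvalue for each simplex is at least $ct^2$. The sum of the $d-j$ smallest eigenvalues is superadditive, being the minimum of the traces on $(d-j)$-dimensional subspaces. So the covariance of $\sigma$ has $j+1$ eigenvalues at least $cKt^2$. Let $V'$ be spanned by the corresponding eigenvectors, and let $\gamma$ be the Gaussian measure with the same mean and covariance as $\sigma$. Then
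\[
\|\gamma-\tau_v\gamma\|_{TV}\le\frac{C|v|}{K^{1/2}t}\quad(v\in V'),\qquad W_1(\sigma,\gamma)\le CK^{1/3}t.
\]
The second estimate is Lindeberg's argument. Smoothing a $1$-Lipschitz test function at scale $b$ changes it by at most $Cb$ and makes its third derivatives at most $Cb^{-2}$. Replacing the $K$ summands by Gaussians one at a time then costs $CKt^3b^{-2}$. Take $b=K^{1/3}t$.

It follows that $\sigma$ is $(V',CK^{-1/12},r')$-invariant, where $r'=K^{5/12}t$. Transfer this mixture to $X$ and use (I4). Since $r'$ is a fixed multiple of $r$, we have proved:
\begin{itemize}
\item[($*$)] for each large $n$ and all small $r'$, $\mu$ contains mass $c/n$ of measures of diameter at most $L_nr'$ that are $(V',C2^{-n/24},r')$-invariant with $\dim V'=j+1$.
\end{itemize}

\smallskip
\emph{Step 5. Making the mass close to $1$.}
Use the full binary tree of depth $h'$, where $n^2\le2^{h'}<2n^2$, with the decomposition ($*$) at every leaf. With probability at least $1-(1-c/n)^{n^2}$, some leaf carries an invariant measure. By (I2)--(I4) and \eqref{linear}, the conditional law of $X$ is then invariant at scale $r'$ along a $(j+1)$-dimensional subspace, with error at most
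\[
C2^{-n/24}\lceil\kappa^{-h'}\rceil+O_n(r').
\]
Its diameter is $O_n(r')$. The factor $\kappa^{-h'}$ is bounded by a power of $n$. Taking first $n$ large and then $r'$ small gives (Q$_{j+1}$).
\end{proof}

\subsection{From almost invariance to smoothness}
Fix an even Schwartz function $\psi$ on $\R^k$ such that $\hat\psi$ is supported in $\{1/2\le|\xi|\le2\}$ and $\sum_{n\in\mathbb Z}\hat\psi(2^{-n}\xi)=1$ for $\xi\ne0$. Put $\psi_r=r^{-k}\psi(\cdot/r)$ and $\Delta_n\nu=\psi_{2^{-n}}*\nu$.

Choose finitely many charts $\Theta_a:M_a\to\R^k$ of $M$, and nonnegative functions $\chi_a\in C_c^\infty(M_a)$ with sum $1$ on $A$. Set
\[
\nu_a=(\Theta_a)_*(\chi_a\mu),\qquad b_n=\sup_{i\ge n}\sum_a\|\Delta_i\nu_a\|_1.
\]

\begin{lemma}\label{small}
We have $b_n\to0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be one of the measures in (Q$_k$), with $\eps$ small, and let $x\in\supp\sigma\subset A$. Then $\sigma$ is supported within $O(r^2)$ of $x+T_xM$. Invariance along $V$ therefore forces $\dist(v,T_xM)\le2\eps|v|$ for $v\in V$, when $r$ is small. Both spaces have dimension $k$, so $\sigma$ is $(T_xM,3\eps,r)$-invariant.

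If $\supp\sigma$ meets $\supp\chi_a$, linearizing the chart shows that $\sigma'=(\Theta_a)_*\sigma$ is $(\R^k,C\eps,r)$-invariant. Also, $\chi_a$ is constant on $\supp\sigma$ up to $O(r)$. Choose a Schwartz function $\phi$ with $\hat\phi=1$ on $\supp\hat\psi$. As $\int\psi=0$,
\[
\psi_r*\sigma'=\int\psi_r(v)\,\phi_r*(\tau_v\sigma'-\sigma')\,dv.
\]
Moreover $\|\phi_r*(\alpha-\beta)\|_1\le Cd_r(\alpha,\beta)$ for probability measures $\alpha,\beta$. By (I1), $\|\psi_r*\sigma'\|_1\le C\eps$. Integrate over the mixture and add the remaining mass $\eps$. We get $\limsup_{r\to0}\|\psi_r*\nu_a\|_1\le C\eps$, with $C$ independent of $\eps$.
\end{proof}

\begin{lemma}\label{quadratic}
Let $w\in C_c^\infty(\R^k\times\R^k)$. Let $G$ be a smooth map into $\R^k$, defined near $\supp w$, with $D_1G$ and $D_2G$ invertible there. There are $C$ and $J$ such that, for all measures $\nu,\nu'$ of mass at most $1$, all $n\ge0$ and all $N$,
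\[
\bigl\|\Delta_nG_*(w\,\nu\otimes\nu')\bigr\|_1\le C\Bigl(\sum_{|i-n|\le J}\|\Delta_i\nu\|_1\Bigr)\Bigl(\sum_{|i-n|\le J}\|\Delta_i\nu'\|_1\Bigr)+C_N2^{-Nn}.
\]
The constants depend only on a bound for $\supp w$ and on bounds for the derivatives of $w,G$ and for the inverses of $D_1G,D_2G$.
\end{lemma}

\begin{proof}
After a translation, $G(\supp w)$ lies in a fixed ball. Since $\psi$ decays rapidly, up to an error $C_N2^{-Nn}$ it suffices to test against functions $\varphi$ with $|\varphi|\le1$ supported in a slightly larger ball. We must estimate $\iint\Psi\,d\nu\,d\nu'$, where $\Psi=w\cdot(\Delta_n\varphi)\circ G$. Clearly $\|\Psi\|_\infty\le C$. Up to a constant factor,
\[
\hat\Psi(\zeta,\zeta')=\int\hat\psi(2^{-n}\xi)\hat\varphi(\xi)\iint w(x,y)\,e^{\mathrm i(\xi\cdot G(x,y)-\zeta\cdot x-\zeta'\cdot y)}\,dx\,dy\,d\xi .
\]
The gradient of the phase is $(D_1G^{T}\xi-\zeta,\ D_2G^{T}\xi-\zeta')$. For a suitable $J$, its norm is at least $c(2^n+|\zeta|+|\zeta'|)$ unless \emph{both} $|\zeta|$ and $|\zeta'|$ lie in $[2^{n-J},2^{n+J}]$. Outside that region, integration by parts gives $|\hat\Psi|\le C_N(2^n+|\zeta|+|\zeta'|)^{-N}$ for every $N$.

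The multiplier of $S=\sum_{|i-n|\le J}\Delta_i$ is bounded and equals $1$ on the annulus just described. Therefore $\|\Psi-(S\otimes S)\Psi\|_\infty\le C_N2^{-Nn}$ for every $N$. Finally,
\[
\Bigl|\iint(S\otimes S)\Psi\,d\nu\,d\nu'\Bigr|\le\|\Psi\|_\infty\|S\nu\|_1\|S\nu'\|_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
The interior of $A$ in $M$ is dense in $A$, and $F(A^2)\subset A$. By continuity, at every point of $A^2$ both partial derivatives of $F$ map the tangent spaces of $M$ isomorphically onto the tangent space at the image point. Let $\pi$ be a smooth retraction onto $M$ of a neighbourhood of $A$. By \eqref{binary},
\[
\nu_c=\sum_{a,a'}\E\,G_*(w\,\nu_a\otimes\nu_{a'}),\qquad G=\Theta_c\circ\pi\circ F\circ(\Theta_a^{-1}\times\Theta_{a'}^{-1}).
\]
Here $w$ is $\chi_c\circ\pi\circ F\circ(\Theta_a^{-1}\times\Theta_{a'}^{-1})$, multiplied by a fixed cutoff that equals $1$ on $\supp\nu_a\times\supp\nu_{a'}$. If the cutoff is supported close enough to this set, Lemma \ref{quadratic} applies with constants independent of the random map $F$. Hence
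\[
b_n\le Cb_{n-J}^2+C_N2^{-Nn}.
\]
Fix $N$. By Lemma \ref{small}, $Cb_{n-J}\le2^{-NJ-1}$ for large $n$. For such $n$,
\[
2^{Nn}b_n\le\tfrac12\,2^{N(n-J)}b_{n-J}+C_N.
\]
So $b_n=O(2^{-Nn})$ for every $N$. Each $\hat\nu_a$ therefore decays faster than any power, and each $\nu_a$ has a $C^\infty$ density. Summing over the charts proves the theorem.
\end{proof}

\section{Typical compact sets as nonattractors of weak GIFSs}

Let $(X,d)$ be a complete metric space, and let $\mK(X)$ be the space of its nonempty compact subsets with the Hausdorff metric. A property is \emph{typical} if it holds on a comeager subset of $\mK(X)$.

\begin{theorem}\label{typical}
Suppose that $X$ has no isolated points. A typical $K\in\mK(X)$ has the following property. For every $m\ge1$, every closed $E\subset K^m$ and every weak contraction $f:E\to K$, the set $f(E)$ is nowhere dense in $K$.
\end{theorem}

By Baire's theorem, such a $K$ is not covered even by countably many images of weak contractions of its finite powers. This solves the problem of \cite{MS}.

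\begin{corollary}
The family of attractors of weak GIFSs of all finite orders is meager in $\mK(X)$ if and only if $X$ has no isolated points.
\end{corollary}

For the remaining implication, note that an isolated point $x$ gives an attractor $\{x\}$ that is isolated in $\mK(X)$.

The next lemma refines one part of a set at a time, an idea taken from the balanced sets of Balka and M\'ath\'e \cite{BM}.

\begin{lemma}\label{unbalanced}
Suppose that $X$ has no isolated points. For a typical $K$, every $n\ge1$ and every $z\in K$, there are $\delta>0$ and $N\ge1$ such that
\begin{itemize}
\item[(i)] $K\setminus B(z,1/n)$ is covered by $N$ sets of diameter at most $\delta$;
\item[(ii)] $K\cap B(z,1/n)$ contains $N^n+1$ points at mutual distances greater than $\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $n$. We show that the sets with this property include a dense open family. Take a finite set $S_0=\{s_1,\dots,s_l\}$ and $0<\eps_1<1/(8n)$. For $i=1,\dots,l$ in turn, put $N_i=|S_{i-1}|$ and choose a set $C_i\subset B(s_i,\eps_1)\cap B(s_i,\eps_i)$ of $N_i^n+1$ points. Let $2\delta_i$ be their least mutual distance, and put
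\[
S_i=S_{i-1}\cup C_i,\qquad\eps_{i+1}=\min\{\eps_i,\delta_i/4\}.
\]
The set $S_l$ is within $\eps_1$ of $S_0$. Let $K$ be at Hausdorff distance less than $\eps_{l+1}$ from $S_l$, and let $z\in K$. Then $z\in B(s_i,2\eps_1)$ for some $i$, so $B(s_i,2\eps_1)\subset B(z,1/n)$. Every point of $K$ outside $B(s_i,2\eps_1)$ is within $2\eps_{i+1}\le\delta_i/2$ of $S_{i-1}$. This gives (i) with $N=N_i$ and $\delta=\delta_i$. Points of $K$ approximating those of $C_i$ give (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{typical}]
Let $K$ be as in Lemma \ref{unbalanced}. By (ii) it has no isolated points. We use induction on $m$, beginning with $m=0$, when $K^m$ is a single point and the assertion is clear.

Let $m\ge1$, and let $f:E\to K$ be a weak contraction. Put
\[
E_i=\{x\in E:f(x)=x_i\},\qquad i=1,\dots,m.
\]
For distinct $x,y\in E_i$ we have $d(x_i,y_i)=d(f(x),f(y))<\max_jd(x_j,y_j)$, and hence
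\[
d(x_i,y_i)<\max_{j\ne i}d(x_j,y_j).
\]
So on $E_i$ the coordinate $x_i$ is a function of the other $m-1$ coordinates. This function is a weak contraction defined on a closed subset of $K^{m-1}$. By the induction hypothesis its image $f(E_i)$ is nowhere dense.

Suppose that the compact set $f(E)$ has nonempty interior in $K$. Choose an interior point $z$ outside $\bigcup_if(E_i)$. For large $n\ge m$, the set $O=K\cap B(z,1/n)$ lies in $f(E)$, and no $x\in E$ has both $f(x)$ and one of its coordinates in $O$. Indeed, otherwise compactness would give $z\in f(E_i)$ for some $i$. Consequently
\[
O\subset f\bigl(E\cap(K\setminus O)^m\bigr).
\]
By (i), the right side is covered by $N^m\le N^n$ sets of diameter at most $\delta$. This contradicts (ii).
\end{proof}

Theorem \ref{main} describes the attractor on a dense open subset, but it says little about the boundary of that subset. We close with a question on this point.

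\begin{problem}
Must the attractor of a nondegenerate $C^1$ GIFS have finitely many connected components? Must its boundary in $M$ have zero $k$-dimensional measure?
\end{problem}

\end{document}
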